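\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amscd}

\theoremstyle{plain}
\newtheorem{introThm}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}

\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ntn}[Thm]{Notation}

\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\Lc}{{\mathrm{Lc}}}
\newcommand{\MM}{{\mathrm{Max}}}
\newcommand{\Hom}{{\mathrm{Hom}}}
\newcommand{\hur}{{\mathrm{hur}}}
\newcommand{\pr}{{\mathrm{pr}}}
\newcommand{\idc}{_{\circ}}
\newcommand{\CH}{{\check{H}}}
\newcommand{\CV}{{\check{V}}}

\begin{document}

\title[Banach Algebras, Power Maps, and Rational Homotopy]{Banach
  Algebras, Power Maps, and Rational Homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a unital commutative Banach algebra $A,$
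Lupton, Phillips, Schochet and Smith expressed the rational H-type of
$\GL_n (A)$ through the \v{C}ech cohomology of the maximal ideal space,
and recovered that cohomology from the space of last columns of
$\GL_n (A).$
We give a short proof of both theorems, including naturality.
The group $\GL_n (\CC)$ is rationalized by the telescope of its
power maps, and a compact space can reach only a finite stage
of this telescope.
Adding up singular simplices then produces the H-equivalence explicitly.
The argument needs no approximation of the maximal ideal space
by finite complexes and no classification of rational H-spaces.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $A$ is a unital commutative complex Banach algebra,
$\MM (A)$ is its compact Hausdorff space of maximal ideals,
and $\GL_n (A)\idc$ is the identity component of the group of
invertible $n \times n$ matrices over $A.$
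The purpose of this paper is to give a short proof of the rational
description of this group due to
Lupton, Phillips, Schochet and Smith~\cite{LPSS}.

The model case is $A = \CC.$
The rational cohomology of $\GL_n (\CC)$ is an exterior algebra on
primitive classes, and these classes define an H-map
\[
c \colon \GL_n (\CC) \longrightarrow
 K (\QQ, 1) \times K (\QQ, 3) \times \cdots \times K (\QQ, 2 n - 1)
\]
which is a rationalization.
We obtain the general case by applying $c$ at every point of $\MM (A).$
Write
\[
\CV_{h, j} = \CH^{2 j - 1 - h} (\MM (A); \QQ)
\]
for the indicated \v{C}ech cohomology group,
which is zero when $h > 2 j - 1.$

\begin{introThm}[Lupton, Phillips, Schochet, and Smith]\label{main1}
For every unital commutative Banach algebra $A$ and every $n \geq 1$
there is a rationalization
\[
\Theta_A \colon \GL_n (A)\idc \longrightarrow
 \prod_{j = 1}^{n} \prod_{h = 1}^{2 j - 1} K (\CV_{h, j}, h)
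\]
which is an H-map for the standard multiplication on the target.
Its homotopy class is natural for continuous unital homomorphisms.
In particular, $\GL_n (A)\idc$ is rationally H-equivalent to an abelian
topological group.
\end{introThm}

The second theorem of~\cite{LPSS} concerns J.~L.~Taylor's
problem~\cite{Tay} of describing the cohomology of $\MM (A)$
in terms of $A.$
Let $\Lc_n (A) \subset A^n$ be the set of last columns of the matrices in
$\GL_n (A),$ with the norm topology.

\begin{introThm}[Lupton, Phillips, Schochet, and Smith]\label{main2}
For $s \geq 0$ and $n > \frac{1}{2} s + 1$ there is an isomorphism
\[
\CH^s (\MM (A); \QQ) \cong \pi_{2 n - 1 - s} (\Lc_n (A)) \otimes \QQ,
\]
natural in the unital commutative Banach algebra $A.$
\end{introThm}

Other answers to Taylor's problem are known.
Aoki~\cite{Ao} has recently identified the even integral cohomology of
$\MM (A)$ with \'etale Chow groups, and he recalls Taylor's own
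rational answer by $K$-theory and Adams operations.
Neither describes $\GL_n (A)$ for a fixed~$n.$

The proof of Theorem~\ref{main1} in~\cite{LPSS} begins with a theorem
of Davie~\cite{D}, which replaces $\GL_n (A)$ by the group of maps from
$X = \MM (A)$ to $\GL_n (\CC).$
We begin in the same way.
The work of~\cite{LPSS} is the analysis of this group of maps,
and it has three parts.
\begin{itemize}
\item
For a finite complex $X,$ the rational homotopy groups are found from
Thom's formula~\cite{Th} and the localization theorem for function spaces
of Hilton, Mislin and Roitberg~\cite{HMR}.
\item
A general $X$ is written as an inverse limit of finite complexes,
and the homotopy groups of $\GL_n$ are shown to commute with
direct limits of $C^*$-algebras.
\item
The multiplication is identified by showing that the rational Samelson
products vanish and invoking Scheerer's classification of rational
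group-like spaces~\cite{Sch}.
\end{itemize}
The extensions to gauge groups and section spaces over compact metric
spaces, by Klein, Schochet and Smith~\cite{KSS} and by
Schochet and Smith~\cite{SS}, follow the same plan.

We replace these three parts by two elementary lemmas.
Lemma~\ref{telescope} says that composition with $c$ rationalizes the
homotopy groups of the group of maps, and its proof treats all compact $X$
at once.
Lemma~\ref{sum} supplies cohomology classes that are additive and natural
already on singular chains.
We define $\Theta_A$ by these classes, so its multiplicativity and
naturality can be read off from the definition.
Apart from Davie's theorem and basic homotopy theory, we quote only
the rational structure of $\GL_n (\CC)$ itself and the
representability of \v{C}ech cohomology.

The devices we use are old.
Localization by telescopes goes back to Adams~\cite{Ad},
Sullivan~\cite{Su}, and Mimura, Nishida and Toda~\cite{MNT}.
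Adding up simplices is the idea behind Moore's splitting of abelian
topological groups (Section~24 of~\cite{May}).
Characteristic classes are used to study function spaces
in~\cite{Th}, in Section~2 of~\cite{AB}, and in~\cite{KSS}.
The passage from Theorem~\ref{main1} to Theorem~\ref{main2}
follows~\cite{LPSS}.
Our contribution is to combine the first two devices so that
the three parts above become unnecessary.

Section~\ref{sec:spaces} records two properties of $\GL_n (A)$
and $\Lc_n (A),$ and Section~\ref{sec:gelfand} states Davie's theorem.
The two lemmas are in Section~\ref{sec:rational}, and the theorems are
proved in Section~\ref{sec:conclusion}.

We close with our conventions.
The space $F (X, Y)$ of maps from a compact Hausdorff space $X$ to a
based space $Y$ has the compact-open topology and is based at the
constant map.
A map $f$ induces $f_{\sharp}$ on homotopy and $f_*$ on singular homology.
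An \emph{H-map} is a map of H-spaces that preserves multiplication up to
homotopy.
A map $Y \to Z$ of connected H-spaces of CW homotopy type is a
\emph{rationalization} if each $\pi_h (Z)$ is a $\QQ$-vector space
and each $\pi_h (Y) \otimes \QQ \to \pi_h (Z)$ is an isomorphism.
An H-map with this property exhibits $Z$ as the rationalized H-space
of $Y,$ and so is a rational H-equivalence in the sense of~\cite{LPSS}.

For a $\QQ$-vector space $V$ we take $K (V, h)$ to be the realization
of a simplicial $\QQ$-vector space.
It is an abelian group in compactly generated spaces,
and its addition is homotopic to the loop multiplication.
The \emph{standard} multiplication on a product of such spaces
is coordinatewise addition.
For $Y$ of CW homotopy type there are natural isomorphisms of groups
\begin{equation}\label{rep}
[Y, K (V, h)] \cong H^h (Y; V) \cong \Hom_{\QQ} (H_h (Y; \QQ), V).
\end{equation}
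The map corresponding to $\theta \colon H_h (Y; \QQ) \to V$ induces
$\theta \circ \hur$ on $\pi_h,$
where $\hur \colon \pi_h (Y) \to H_h (Y; \QQ)$ is the Hurewicz map.

\section{The Spaces of Matrices and Columns}\label{sec:spaces}

An open subset of a Banach space has the homotopy type of a CW~complex
(Corollary~IV.5.5 of~\cite{LW}).
Hence~(\ref{rep}) applies to $\GL_n (A)\idc$ and to its square.

The next lemma is needed only for Theorem~\ref{main2}.
It is due to Corach and Larotonda~\cite{CL} (see also Thomsen~\cite{T}),
and we include a proof.
We base $\Lc_n (A)$ at the last standard basis vector $e_n.$
Let $i \colon \GL_{n - 1} (A) \to \GL_n (A)$ be the upper left
inclusion, and define $\gamma \colon \GL_n (A) \to \Lc_n (A)$ by
$\gamma (a) = a e_n.$

\begin{Lem}\label{les}
For $n \geq 2$ there is a long exact sequence
\[
\cdots \to \pi_k (\GL_{n - 1} (A))
 \xrightarrow{i_{\sharp}} \pi_k (\GL_n (A))
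 \xrightarrow{\gamma_{\sharp}} \pi_k (\Lc_n (A))
 \to \pi_{k - 1} (\GL_{n - 1} (A)) \to \cdots.
\]
\end{Lem}

\begin{proof}
For $x \in A^n,$ let $\rho (x)$ be the identity matrix with its last
column replaced by $x.$
Its determinant is $x_n,$ so it is invertible when $x$ is near $e_n.$
Given $a \in \GL_n (A),$ the formula $\tau (x) = a \rho (a^{-1} x)$
therefore defines a continuous section of $\gamma$ on a neighborhood $U$
of $a e_n.$
If $S$ is the stabilizer of $e_n,$ then $(x, t) \mapsto \tau (x) t$ is a
homeomorphism $U \times S \to \gamma^{-1} (U)$ over $U.$
Thus $\gamma$ is a fibre bundle with fibre $S.$
The elements of $S$ are the matrices
$\left[ \begin{smallmatrix} b & 0 \\ r & 1 \end{smallmatrix} \right]$
with $b \in \GL_{n - 1} (A)$ and $r \in A^{n - 1}.$
Shrinking $r$ to zero deforms $S$ onto $\GL_{n - 1} (A),$
so the homotopy sequence of $\gamma$ has the stated form.
\end{proof}

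\section{Commutative Banach Algebras}\label{sec:gelfand}

Applying the Gelfand transform to each entry turns $a \in \GL_n (A)$
into a map $\widehat{a} \colon \MM (A) \to \GL_n (\CC).$
The following case of Theorem~4.10 of~\cite{D} is our one input from
analysis, as it is in~\cite{LPSS}.
For $A = C (X)$ it is a tautology.

\begin{Thm}[A.~M.~Davie]\label{Davie}
For a unital commutative Banach algebra $A,$
the continuous homomorphism $a \mapsto \widehat{a}$ from $\GL_n (A)$ to
$F (\MM (A), \GL_n (\CC))$ is a homotopy equivalence.
\end{Thm}

\begin{Rem}\label{nat}
A continuous unital homomorphism $\varphi \colon A \to B$ induces a map
$f \colon \MM (B) \to \MM (A),$ and
$\widehat{\varphi (a)} = \widehat{a} \circ f$ for $a \in \GL_n (A).$
Naturality in Theorems~\ref{main1} and~\ref{main2} refers to the maps
that $\varphi$ induces on matrices and columns
and that $f$ induces on \v{C}ech cohomology.
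\end{Rem}

\section{Function Spaces, Telescopes, and Rational
  Homotopy}\label{sec:rational}

By a \emph{topological $\QQ$-vector space} we mean a $\QQ$-vector space
with a topology in which addition, and multiplication by each rational
number, are continuous.

\begin{Ntn}
Put $G = \GL_n (\CC),$ triangulated with the identity as a vertex.
Let $E_j = K (\QQ, 2 j - 1)$ be the realization of a countable simplicial
$\QQ$-vector space, and put $E = E_1 \times \cdots \times E_n.$
By countability, these spaces are CW~complexes and topological
$\QQ$-vector spaces for the ordinary product topology~\cite{Mil1}.
Under pointwise operations, $F (X, E_j)$ is then a topological
$\QQ$-vector space too.
\end{Ntn}

We first recall two classical facts.
The algebra $H^* (G; \QQ)$ is exterior on classes $x_1, \ldots, x_n,$
where $x_j$ has degree $2 j - 1$ and is the cohomology suspension of the
$j$th Chern class~\cite{Bo, MT}.
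These classes are primitive: the multiplication of $G$ pulls $x_j$ back
to $x_j \times 1 + 1 \times x_j.$
On $\GL_{n - 1} (\CC),$ the class $x_j$ restricts to the class of the same
name if $j < n,$ and $x_n$ restricts to zero.

Choose based maps $c_j \colon G \to E_j$ representing the $x_j,$
and put $c = (c_1, \ldots, c_n).$
Primitivity says that there is a based homotopy of maps
$G \times G \to E,$
\begin{equation}\label{prim}
c (g g') \simeq c (g) + c (g').
\end{equation}
Since $H^* (E_j; \QQ)$ is exterior on its fundamental class,
$c$ is a rational homology equivalence.
A rational homology equivalence of connected H-spaces of CW type induces
isomorphisms of rational homotopy groups
(Theorem~II.3B of~\cite{HMR}), so $c \colon G \to E$ is a rationalization.

The second fact is that \v{C}ech cohomology is representable.
For $X$ compact Hausdorff and $m \geq 0,$ the group of free homotopy
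classes $[X, K (\QQ, m)]$ is naturally isomorphic to
$\CH^m (X; \QQ)$ (Huber~\cite{Hu}).
Here $K (\QQ, 0)$ is the discrete group~$\QQ.$
Now the exponential law gives
$\pi_h (F (X, E_j)) = [X, \Omega^h E_j].$
The loop space $\Omega^h E_j$ has CW type~\cite{Mil2}, so it is a
$K (\QQ, 2 j - 1 - h)$ when $h \leq 2 j - 1$ and is contractible otherwise.
Thus for $h \geq 1$ we have an isomorphism, natural in $X,$
\begin{equation}\label{cech}
\pi_h (F (X, E_j)) \cong \CH^{2 j - 1 - h} (X; \QQ).
\end{equation}

We come to the two lemmas.

\begin{Lem}\label{telescope}
For every compact Hausdorff space $X$ and every $h \geq 1,$
composition with $c$ induces an isomorphism
\[
\pi_h (F (X, G)) \otimes \QQ \longrightarrow \pi_h (F (X, E)).
\]
\end{Lem}

\begin{proof}
For $m \geq 2,$ let $p_m \colon G \to G$ be a cellular map that is
based homotopic to $g \mapsto g^m.$
Let $T$ be the reduced mapping telescope of
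\[
G \xrightarrow{\ p_2\ } G \xrightarrow{\ p_3\ } G
  \xrightarrow{\ p_4\ } \cdots,
\]
and let $\iota \colon G \to T$ be the inclusion of the first copy of $G.$
The CW~complex $T$ is an increasing union of subcomplexes $T_m,$
where $T_m$ ends at the $m$th copy of $G$ and deformation retracts onto it.

An element of $\pi_h (F (X, T))$ is represented by a map
$X \times S^h \to T,$ and a homotopy between representatives is a map
$X \times S^h \times [0, 1] \to T.$
Both domains are compact, so each such map lands in some $T_m.$
Hence $\pi_h (F (X, T)) = \varinjlim_m \pi_h (F (X, T_m)).$
Put $\pi = \pi_h (F (X, G)).$
As $F (X, G)$ is a topological group, $\pi$ is abelian and its addition
is induced by the pointwise product.
So $p_m$ acts on $\pi$ as multiplication by $m,$ and $\iota$ induces
\begin{equation}\label{colim}
\pi \otimes \QQ
 = \varinjlim \bigl( \pi \xrightarrow{\,2\,} \pi \xrightarrow{\,3\,} \pi
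    \xrightarrow{\,4\,} \cdots \bigr)
 \cong \pi_h (F (X, T)).
\end{equation}

It remains to identify $\iota$ with $c.$
By~(\ref{prim}) and induction, $c \circ p_m \simeq m c.$
Dividing by $m!$ gives based homotopies
\[
\frac{1}{m!} \, c \circ p_m \simeq \frac{1}{(m - 1)!} \, c.
\]
Define $\overline{c} \colon T \to E$ to be $c / m!$ on the $m$th copy
of $G$ and to be these homotopies on the cylinders between the copies.
Then $\overline{c} \circ \iota = c.$
Take $X$ to be a point in~(\ref{colim}).
Since $c$ is a rationalization, we find that $\overline{c}$ is an
isomorphism on all homotopy groups.
By Whitehead's theorem it is a based homotopy equivalence.
It therefore induces a homotopy equivalence $F (X, T) \to F (X, E)$
for every $X,$ and~(\ref{colim}) gives the lemma.
\end{proof}

\begin{Lem}\label{sum}
For each topological $\QQ$-vector space $M$ and each $h \geq 1$
there is a linear map $u \colon H_h (M; \QQ) \to \pi_h (M, 0)$
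with the following properties.
\begin{enumerate}
\item\label{u1}
The composite $u \circ \hur$ is the identity of $\pi_h (M, 0).$
\item\label{u2}
For any space $Y$ and any maps $\alpha, \beta \colon Y \to M,$ we have
$u \circ (\alpha + \beta)_* = u \circ \alpha_* + u \circ \beta_*.$
\item\label{u3}
For a continuous linear map $\lambda \colon M \to M',$ we have
$u \circ \lambda_* = \lambda_{\sharp} \circ u.$
\end{enumerate}
\end{Lem}

\begin{proof}
The set $S_q$ of singular $q$-simplices of $M$ is a vector space under
pointwise operations, and the alternating sum of the face maps makes $S_*$
a chain complex.
As for any simplicial abelian group, its homology is naturally its
homotopy: $H_h (S_*) = \pi_h (M, 0),$ the class of
$\sigma \colon (\Delta^h, \partial \Delta^h) \to (M, 0)$ corresponding to
the cycle $\sigma$ (Section~22 of~\cite{May}).

The singular chain group $C_q (M; \QQ)$ has one basis element
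$\langle \sigma \rangle$ for each $\sigma \in S_q.$
Carrying out formal sums in $M,$ that is,
\[
\sum_k r_k \langle \sigma_k \rangle \longmapsto \sum_k r_k \sigma_k,
\]
is a chain map $C_* (M; \QQ) \to S_*.$
Let $u$ be the induced map on homology.

The Hurewicz image of
$\sigma \colon (\Delta^h, \partial \Delta^h) \to (M, 0)$ is represented
by the cycle $\langle \sigma \rangle - \langle 0 \rangle,$
which is sent to $\sigma.$
This proves~(\ref{u1}).
The other two identities hold on chains, because
$(\alpha + \beta) \circ \sigma = \alpha \circ \sigma + \beta \circ \sigma$
and
$\sum r_k (\lambda \circ \sigma_k) = \lambda \circ \sum r_k \sigma_k.$
\end{proof}

\section{Conclusion: Proofs of the Theorems}\label{sec:conclusion}

Put $X = \MM (A)$ and $Y = \GL_n (A)\idc.$
For $1 \leq j \leq n$ define
\[
\Phi_j \colon Y \longrightarrow F (X, E_j),
\qquad \Phi_j (a) = c_j \circ \widehat{a},
\]
and identify $\pi_h (F (X, E_j))$ with $\CV_{h, j}$ by~(\ref{cech}).
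Theorem~\ref{Davie} and Lemma~\ref{telescope} together give the following.

\begin{Pro}\label{groups}
For every $h \geq 1,$ the maps $\Phi_1, \ldots, \Phi_n$ induce an
isomorphism
\[
\pi_h (\GL_n (A)) \otimes \QQ \longrightarrow
 \bigoplus_{j = 1}^{n} \CV_{h, j}.
\]
\end{Pro}

\begin{proof}[Proof of Theorem~\ref{main1}]
Apply Lemma~\ref{sum} to $M = F (X, E_j),$ and set
\[
\theta_{h, j} = u \circ (\Phi_j)_*
 \colon H_h (Y; \QQ) \longrightarrow \CV_{h, j}.
\]
By~(\ref{rep}), this linear map determines a homotopy class of maps
$Y \to K (\CV_{h, j}, h).$
Let $\Theta_A$ be the map with these coordinates, for $1 \leq j \leq n$
and $1 \leq h \leq 2 j - 1.$

\emph{It is a rationalization.}
On $\pi_h (Y),$ the coordinate with indices $h, j$ induces
\[
\theta_{h, j} \circ \hur
 = u \circ \hur \circ (\Phi_j)_{\sharp} = (\Phi_j)_{\sharp},
\]
by Lemma~\ref{sum}(\ref{u1}).
So $\Theta_A$ induces the isomorphisms of Proposition~\ref{groups}.

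\emph{It is an H-map.}
Let $\mu, \pr_1, \pr_2 \colon Y \times Y \to Y$ be the multiplication and
the projections.
Applying the homotopy~(\ref{prim}) at each point of $X$ gives
$\Phi_j \circ \mu \simeq \Phi_j \circ \pr_1 + \Phi_j \circ \pr_2.$
By Lemma~\ref{sum}(\ref{u2}),
\[
\theta_{h, j} \circ \mu_*
 = \theta_{h, j} \circ (\pr_1)_* + \theta_{h, j} \circ (\pr_2)_*.
\]
By~(\ref{rep}) for $Y \times Y,$ this says that
$\Theta_A \circ \mu \simeq \Theta_A \circ \pr_1 + \Theta_A \circ \pr_2.$

\emph{It is natural.}
Let $\varphi \colon A \to B$ and $f$ be as in Remark~\ref{nat}.
Precomposition with $f$ is a continuous linear map
$\lambda \colon F (\MM (A), E_j) \to F (\MM (B), E_j),$ and
$\Phi_j^B \circ \GL_n (\varphi) = \lambda \circ \Phi_j^A.$
Under~(\ref{cech}), $\lambda_{\sharp}$ is the map $f^*$ on \v{C}ech
cohomology.
Lemma~\ref{sum}(\ref{u3}) gives
\[
\theta_{h, j}^B \circ \GL_n (\varphi)_* = f^* \circ \theta_{h, j}^A.
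\]
By~(\ref{rep}), $\Theta_B \circ \GL_n (\varphi)$ is therefore homotopic to
$\Theta_A$ followed by the map that $f^*$ induces on the products of
Eilenberg-Mac Lane spaces.

The target of $\Theta_A$ is an abelian topological group,
which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Put $k = 2 n - 1 - s.$
The hypotheses give $n \geq 2$ and $k \geq 2.$
On $\GL_{n - 1} (\CC),$ the map $c_j$ is based homotopic to the
corresponding map for $n - 1$ if $j < n,$ and $c_n$ is based null-homotopic,
because of the way the classes $x_j$ restrict.
So for every $h \geq 1,$ Proposition~\ref{groups} identifies
\[
i_{\sharp} \otimes \QQ \colon \pi_h (\GL_{n - 1} (A)) \otimes \QQ
 \longrightarrow \pi_h (\GL_n (A)) \otimes \QQ
\]
with the inclusion of the first $n - 1$ summands in
$\bigoplus_{j = 1}^{n} \CV_{h, j}.$
In particular it is injective for $h = k$ and for $h = k - 1.$
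The terms of the sequence in Lemma~\ref{les} are abelian as far as
$\pi_1 (\GL_n (A)).$
Tensoring them with $\QQ,$ we obtain an exact sequence
\[
0 \longrightarrow \bigoplus_{j = 1}^{n - 1} \CV_{k, j}
 \longrightarrow \bigoplus_{j = 1}^{n} \CV_{k, j}
 \xrightarrow{\ \gamma_{\sharp}\ } \pi_k (\Lc_n (A)) \otimes \QQ
 \longrightarrow 0.
\]
Thus $\gamma_{\sharp}$ maps the last summand
$\CV_{k, n} = \CH^s (\MM (A); \QQ)$ isomorphically onto
$\pi_k (\Lc_n (A)) \otimes \QQ.$
This isomorphism is natural in $A,$ since $\gamma$ and the $\Phi_j$ are.
\end{proof}

\end{document}
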